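\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The Minimum Antiproton Flux From Any Population of Dark Matter Clumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter, we determine how far dark matter substructure can suppress cosmic ray antiprotons at a fixed positron flux. We prove three inequalities between the two local fluxes, none of which depends on the number, distance, profile or luminosity of the clumps. The first is a sharp bound for steady sources, valid for any halo geometry and any energy losses. The second allows arbitrary source motion and time dependence in any geometry. The third gives, for arbitrary sources in the standard slab model, the optimal bound at each antiproton rigidity above an explicit threshold. Below that threshold no bound exists. For published $W^+W^-$ yields, AMS-02 spectra and reference slab parameters, 0.6--7 TeV dark matter that supplies a fraction $\eta$ of the positrons just above 50 GeV must supply a fraction of at least $1.3\,\eta$ of the antiprotons at a rigidity between 150 and 350 GV. If most of those antiprotons are secondary, no arrangement or motion of such clumps explains the positron excess.
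\end{abstract}
\pacs{95.35.+d; 98.70.Sa}
\maketitle

The cosmic ray positron excess reported by PAMELA~\cite{pamela} has been measured precisely by AMS-02~\cite{amse}, while the antiproton spectrum~\cite{amsp} remains compatible with secondary production~\cite{boudaud}. It is difficult for dark matter annihilating to gauge bosons in a smooth halo to respect both facts~\cite{smooth}. Hooper, Stebbins and Zurek~\cite{hsz} proposed that the source is instead a nearby, possibly moving, clump of 600--1000 GeV neutralinos annihilating to $W^+W^-$. Its positrons arrive before they cool, so fewer antiprotons accompany a given positron signal. The ATIC feature that partly motivated this idea was not confirmed~\cite{fermi}, but the idea applies equally to the positron excess alone.

Earlier work does not establish how much can be gained in this way, for three reasons:
\begin{itemize}
\item Antiproton limits have been computed for chosen configurations, such as a stationary subhalo~\cite{brun,subhalo} or a point source on sample orbits~\cite{regis}. Regis and Ullio~\cite{regis} found that the signals depend strongly on the motion. Studies with more freedom in the source have concentrated on gamma rays and anisotropy~\cite{profumo,belotsky}.
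\item When energy losses are negligible, the flux ratio $e^+/\bar p$ equals the ratio at injection. Hektor {\it et al.}~\cite{hektor} used this regime to fit the AMS-02 positrons with $W^+W^-$ and other non-leptonic channels, and predicted antiprotons near the observed level. They also noted that the source may since have dispersed. Their calculation does not say whether another source history could do better.
\item For secondary cosmic rays, Katz {\it et al.}~\cite{katz} argued that the injection ratio is an upper bound on the flux ratio. This cannot be carried over to general sources. Cooling moves positrons to energies at which few were injected, and we show below that a transient source can make the flux ratio arbitrarily large.
\end{itemize}

Here, we treat all source distributions at once. We first consider steady sources, then allow arbitrary time dependence, and finally apply the bounds to $W^+W^-$. The main idea in the time-dependent case is that a cooling positron has exactly the same spatial propagator as an antiproton of the same age and of a suitable intermediate rigidity.

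Let $q(\vec r,t)\ge0$ be the annihilation rate per unit volume, including all clumps and the smooth halo. Let $f(E)$ and $g(R)$ be the positron and antiproton spectra per annihilation. We take them to be bounded, continuous and positive from the lowest energy considered, $E_1$, up to the dark matter mass, $m$, and zero above $m$. Both species are ultrarelativistic, so rigidity can be identified with energy and the fluxes at the Sun are $\Phi=cn/4\pi$. The densities obey
\begin{align}
\partial_t n_e&=K(E)\,{\cal L}n_e+\partial_E(b\,n_e)+q\,f(E),\label{te}\\
\partial_t n_{\bar p}&=K(R)\,{\cal L}n_{\bar p}+q\,g(R),\label{tp}
\end{align}
where $b$ is the energy loss rate and ${\cal L}=\vec\nabla\cdot a(\vec r)\vec\nabla$. The tensor $a(\vec r)$ is symmetric, bounded and uniformly positive. The densities vanish at infinity and on the boundary of the diffusion zone, which may have any shape. As in Ref.~\cite{hsz}, convection and reacceleration are omitted. We return to antiproton absorption later.

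By the slab model we mean $a=1$ in $|z|<L$, with the Sun at the origin and $b=b(E)$. Our reference parameters are those of Ref.~\cite{hsz}: $L=4$ kpc, $K=5.3\times10^{28}(E/4\,{\rm GeV})^{\delta}$ cm$^2$/s with $\delta=0.43$, and $b=b_0E^2$ with $b_0=10^{-16}$ GeV$^{-1}$s$^{-1}$.

Whenever $b$ is independent of position, the equations have a standard solution~\cite{green}. A positron injected with energy $E'$ has energy $\varepsilon(\tau,E')$ at age $\tau$, where $\partial_\tau\varepsilon=-b(\varepsilon)$. Define
\begin{align}
\lambda(\tau,E')&=\int_0^\tau K\big(\varepsilon(\tau',E')\big)\,d\tau',\\
H(\lambda,\tau)&=\int d^3r\;G(\lambda,\vec r)\,q(\vec r,-\tau),
\end{align}
where $G\ge0$ is the kernel of $e^{\lambda{\cal L}}$ between $\vec r$ and the Sun. For any weight $w(E)\ge0$, the local densities at $t=0$ are given by
\begin{align}
\int w\,n_e\,dE&=\int_0^\infty\! d\tau\!\int\! dE' f(E')\,w(\varepsilon)\,H(\lambda,\tau),\label{se}\\
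n_{\bar p}(R)&=g(R)\int_0^\infty\! d\tau\,H\big(K(R)\tau,\tau\big).\label{sp}
\end{align}

Our first result concerns steady sources and does not need this solution. {\it If $q$ is independent of time, then for any $K$, any $a(\vec r)$ and any losses $b(E,\vec r)\ge0$,}
\begin{equation}
\Phi_{\bar p}(R)\ \ge\ \frac{g(R)}{N}\int_{E_1}^m\frac{K(E)}{K(R)}\,\Phi_e(E)\,dE,
\label{one}
\end{equation}
{\it where $N=\int_{E_1}^m f\,dE$. The constant cannot be improved.}

To prove this, set $U(\vec r)=\int_{E_1}^mKn_e\,dE$ and $V(\vec r)=K(R)n_{\bar p}/g(R)$. Integrating Eq.~(\ref{te}) over $E>E_1$, and using Eq.~(\ref{tp}), gives
\begin{equation}
-{\cal L}U=Nq-S,\qquad -{\cal L}V=q,
\end{equation}
where $S=b(E_1,\vec r)\,n_e(E_1,\vec r)\ge0$ is the rate at which positrons cool through $E_1$. Thus $NV-U=(-{\cal L})^{-1}S$. The Green function of $-{\cal L}$ is non-negative, so $U\le NV$, which at the Sun is Eq.~(\ref{one}). Discrete Klein--Nishina losses are also covered. Scatterings that end above $E_1$ cancel in the energy integral, and the others add to $S$.

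To see that the constant is optimal, place a stationary point source at distance $d$ in the slab model, and use $d\lambda=K(\varepsilon)d\tau$ in Eq.~(\ref{se}). At each $E'$, the ratio $\int w\,n_e\,dE/V$ then contains an average of $w(\varepsilon)/K(\varepsilon)$ with weight $G\,d\lambda/\int_0^\infty G\,d\lambda$. As $d\to0$, the denominator diverges as $1/4\pi d$. The contribution of $\lambda>\lambda_0$ stays bounded for each $\lambda_0>0$, since $G\le(4\pi\lambda)^{-3/2}$. The weight therefore concentrates at $\lambda=0$, where $\varepsilon=E'$. For bounded, piecewise continuous $w$ supported in $[E_1,m]$, we obtain
\begin{equation}
\frac{\int w\,\Phi_e\,dE}{\Phi_{\bar p}(R)/g(R)}\ \to\ K(R)\int\frac{wf}{K}\,dE .
\label{near}
\end{equation}
Taking $w=K$ saturates Eq.~(\ref{one}).

We now let $q$ depend on time in any way. This includes clumps on arbitrary orbits and clumps that form or disperse. From here on, $b(E)>0$ is smooth and independent of position, and $K$ is smooth and strictly increasing. Denote by $\langle\cdot\rangle$ the time average along the cooling path from $E'$ down to $E$, and define a rigidity ${\cal R}(E,E')$ by
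\begin{equation}
K({\cal R})=\langle K(\varepsilon)\rangle=\lambda/\tau .
\label{twin}
\end{equation}
The factor $H$ for this positron in Eq.~(\ref{se}) is identical to that for an antiproton of rigidity ${\cal R}$ in Eq.~(\ref{sp}). We have $E\le{\cal R}\le E'$, and raising either endpoint raises the average. Positrons observed in a window $[E_1,E_2]$, with $E_2\le m$, are therefore matched to antiprotons with rigidities between $E_1$ and
\begin{equation}
R_*={\cal R}(E_2,m).
\end{equation}
For $b=b_0E^2$, the quantity $1/\varepsilon$ is linear in time. If also $K\propto E^\delta$ with $0<\delta\le1/2$, the power mean inequality gives ${\cal R}=\langle\varepsilon^\delta\rangle^{1/\delta}\le\langle\varepsilon^{1/2}\rangle^2$, and hence
\begin{equation}
R_*\le4\big(E_2^{-1/2}+m^{-1/2}\big)^{-2}<4E_2 .
\label{rstar}
\end{equation}

This matching leads to our second result. {\it Let $b=b_0E^2$ and $K\propto E^\delta$ with $0<\delta\le1/2$. For any $q(\vec r,t)$, any $a(\vec r)$ and any diffusion zone,}
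\begin{equation}
\int_{E_1}^{R_*}\!R^\delta\,\frac{\hat f(R)}{g(R)}\,\Phi_{\bar p}\,dR\ \ge\ \int_{E_1}^{E_2}\!E^\delta\,\Phi_e\,dE,
\label{two}
\end{equation}
{\it where $\hat f(R)=R^{\delta-2}\sup_{E'\ge R}E'^{\,2-\delta}f(E')$.}

For the proof, fix $\tau$ in Eq.~(\ref{se}), write $E=\varepsilon(\tau,E')$, and change variables from $E'$ to $R={\cal R}(E,E')$. Since $\partial\varepsilon/\partial E'=b(\varepsilon)/b(E')$, differentiating Eq.~(\ref{twin}) gives
\begin{equation}
\tau K'(R)\,\frac{dR}{dE'}=\frac{K(E')-K(E)}{b(E')}>0 .
\end{equation}
Using $b_0\tau=1/E-1/E'$, we find
\begin{equation}
E^\delta E'^{\,\delta-2}\frac{dE'}{dR}
=\frac{\delta R^{\delta-1}\,(E^{-1}-E'^{-1})}{E^{-\delta}-E'^{-\delta}}
=\frac{R^{\delta-1}}{\langle\varepsilon^{1-\delta}\rangle}.
\end{equation}
Because $1-\delta\ge\delta$ and $\langle\varepsilon^\delta\rangle=R^\delta$, Jensen's inequality gives $\langle\varepsilon^{1-\delta}\rangle\ge R^{1-\delta}$. Because $E'\ge R$, we also have $f(E')\le(R/E')^{2-\delta}\hat f(R)$. Together these imply
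\begin{equation}
E^\delta f(E')\,dE'\le R^\delta\hat f(R)\,dR .
\end{equation}
Multiply by $H(K(R)\tau,\tau)$, integrate over the positrons in the window, and enlarge the range of $R$ to $[E_1,R_*]$. Integrating over $\tau$ with Eq.~(\ref{sp}) proves Eq.~(\ref{two}).

If $E^{2-\delta}f$ is non-increasing, then $\hat f=f$, and Eq.~(\ref{near}) shows that the bound with $E_2=m$ is sharp. In that case it is an integrated form of the relation proposed in Ref.~\cite{katz}, now proved for every source history.

In the slab model, a single antiproton rigidity is enough, and the best constant can be found exactly. This is our third result. {\it Let $w$ be continuous and positive on $[E_1,E_2]$ and zero elsewhere. If $R\ge R_*$, every $q(\vec r,t)$ satisfies}
\begin{equation}
\Phi_{\bar p}(R)\ \ge\ \frac{g(R)}{C}\int w\,\Phi_e\,dE,
\label{three}
\end{equation}
{\it and the smallest possible constant is}
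\begin{equation}
C=\sup_{\tau>0}\int dE' f(E')\,w(\varepsilon)\,\frac{G(\lambda,0)}{G(K(R)\tau,0)} .
\label{C}
\end{equation}
{\it If $R<R_*$, Eq.~(\ref{three}) fails for every finite $C$.}

The proof rests on a monotonicity property of the slab kernel. With $\rho$ the distance parallel to the plane and $\phi=\pi z/2L$,
\begin{equation}
G=\frac{e^{-\rho^2/4\lambda}}{4\pi\lambda L}\sum_{k\ge0}e^{-\pi^2(k+\frac12)^2\lambda/L^2}\cos[(2k+1)\phi].
\end{equation}
The sum is half of the Jacobi function $\theta_2$, whose product formula~\cite{dlmf} gives
\begin{equation}
\frac{G(\lambda,\vec r)}{G(\lambda,0)}=e^{-\rho^2/4\lambda}\cos\phi\prod_{k\ge1}\left[1-\frac{\sin^2\phi}{\cosh^2(k\pi^2\lambda/L^2)}\right].
\label{prod}
\end{equation}
Every factor is non-negative and non-decreasing in $\lambda$. If $R\ge R_*$, each positron in the window has $\lambda\le K(R)\tau$. Integrating Eq.~(\ref{prod}) against $q$ then yields
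\begin{equation}
H(\lambda,\tau)\le\frac{G(\lambda,0)}{G(K(R)\tau,0)}\,H\big(K(R)\tau,\tau\big).
\end{equation}
Substituting this in Eq.~(\ref{se}) and using Eq.~(\ref{sp}) proves Eq.~(\ref{three}). The constant is finite, because positrons in the window have bounded ages and $\lambda\ge K(E_1)\tau$. A burst at the origin at time $-\tau$ gives exactly the integral in Eq.~(\ref{C}), so no smaller constant works.

Suppose instead that $R<R_*$. By continuity, there is an age $\tau$ and an interval of $E'$ just below $m$ on which $\varepsilon$ lies in the window and $\lambda\ge\lambda_1>K(R)\tau$. Place a burst of that age in the plane, at distance $\rho$. The ratio $\int w\,\Phi_e\,dE/\Phi_{\bar p}(R)$ is then at least a positive constant times $\exp[\rho^2/4K(R)\tau-\rho^2/4\lambda_1]$, which is unbounded in $\rho$. This completes the proof. In particular, when $E_2<m$, no single antiproton rigidity inside the positron window constrains all source histories.

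The constant simplifies for $w=K^{3/2}$, $K\propto E^\delta$ and $b=b_0E^2$. Let $N_*$ be the largest number of positrons from one annihilation that occupy the window at the same time. Set $\alpha=b_0E_1L^2/K(R)$, and suppose that
\begin{equation}
\alpha\ge2,\qquad (1+\delta/2)^{-3/2}+2e^{-\alpha}\le1 .
\label{cond}
\end{equation}
Then, for $R\ge R_*$,
\begin{equation}
\Phi_{\bar p}(R)\ \ge\ \frac{g(R)}{N_*}\int_{E_1}^{E_2}\left(\frac ER\right)^{3\delta/2}\Phi_e\,dE .
\label{simple}
\end{equation}

To derive this, use the method of images to write $G(\lambda,0)=(4\pi\lambda)^{-3/2}\Theta(\lambda)$. Here $\Theta=\sum_{k=-\infty}^{\infty}(-1)^ke^{-k^2L^2/\lambda}$ lies between $1-2e^{-L^2/\lambda}$ and 1. For a positron in the window, put $\sigma=b_0\varepsilon\tau=1-\varepsilon/E'<1$. Then $L^2/K(R)\tau\ge\alpha/\sigma$, and
\begin{equation}
\frac{\lambda}{K(\varepsilon)\tau}=\int_0^1(1-\sigma u)^{-\delta}du\ge1+\frac{\delta\sigma}2 .
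\end{equation}
It follows that
\begin{equation}
\frac{K(\varepsilon)^{3/2}\,G(\lambda,0)}{K(R)^{3/2}\,G(K(R)\tau,0)}\le\frac{(1+\delta\sigma/2)^{-3/2}}{1-2e^{-\alpha/\sigma}}\le1 .
\end{equation}
The last step holds because $(1+\delta\sigma/2)^{-3/2}+2e^{-\alpha/\sigma}$ is convex on $(0,1]$ for $\alpha\ge2$, tends to 1 as $\sigma\to0$, and is at most 1 at $\sigma=1$. Hence $C\le K(R)^{3/2}N_*$, as claimed.

Comparing with Eq.~(\ref{near}) limits what motion can achieve. At fixed $\int w\,\Phi_e\,dE$, no source history lowers $\Phi_{\bar p}(R)$ below that of a very near stationary clump by more than the factor
\begin{equation}
\left(\frac{R}{E_1}\right)^{\delta/2}\frac{N_*}{\int_{E_1}^{E_2}f\,dE}.
\label{gain}
\end{equation}

Next, we apply these bounds to wino-like dark matter. All numbers below are direct evaluations of published fitting formulas. For the measured fluxes we use Lipari's fits to the AMS-02 data at 30--350 GeV~\cite{lipari},
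\begin{align}
\Phi_e^{\rm obs}&=11.4\times10^{-5}\,(E/50\,{\rm GeV})^{-2.77},\nonumber\\
\Phi_{\bar p}^{\rm obs}&=5.6\times10^{-5}\,(R/50\,{\rm GV})^{-2.78},
\end{align}
in units of (m$^2$\,s\,sr\,GeV)$^{-1}$.

For the $W^+W^-$ yields at $m\gg m_W$ we use the fits of Ref.~\cite{cfs}, $dN/d\ln x=\exp(\sum_{k\ge0}c_k\ln^kx/k!)$ with $x=E/m$. The positron coefficients are $-1.895$, 2.821, 6.299, 7.563, 6.914, 4.812, 2.367, 0.7273 and 0.1050. The antiproton coefficients, which include antineutron decays, are $-12.26$, $-18.84$, $-29.21$, $-36.62$, $-33.63$, $-20.98$, $-8.006$ and $-1.411$. We write $Y=x^2dN/dx$, so that $f=mY_e/E^2$ and $g=mY_{\bar p}/R^2$.

On $0.05\le x\le0.3$, the function $Y_{\bar p}$ rises to a single maximum between endpoint values of 0.0202 and 0.0216, so $Y_{\bar p}>0.020$ there. At $x=1$, 0.5, 0.25, 0.125, 0.05 and 0.03, one finds $Y_e=0.150$, 0.0337, 0.0269, 0.0306, 0.0348 and 0.0337. On $1/140\le x\le1/2$ its maximum lies near $x=0.047$ and is below 0.035. At $x>1/2$, the yield in excess of $Y_e=0.035$ amounts to 0.026 positrons. Now $Y_e$ is the number of positrons per unit $1/x$, and cooling translates $1/x$ rigidly. Therefore
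\begin{equation}
N\le0.035\,\frac m{E_1},\qquad
N_*\le0.035\left(\frac m{E_1}-\frac m{E_2}\right)+0.027 .
\end{equation}

We take $E_1=50$ GeV and the reference parameters. For $R\le350$ GV we have $\alpha\ge2.10$, and Eq.~(\ref{cond}) holds since $0.747+0.245<1$. Define the dark matter shares of the two fluxes by
\begin{equation}
\eta=\frac{\int w\,\Phi_e\,dE}{\int w\,\Phi_e^{\rm obs}\,dE},\qquad
\zeta=\frac{\Phi_{\bar p}(R)}{\Phi_{\bar p}^{\rm obs}(R)},
\end{equation}
where $w$ is the weight in the bound being used. For steady sources, we cut the integral in Eq.~(\ref{one}) at 350 GeV and obtain
\begin{equation}
\frac\zeta\eta\ge\frac{11.4}{5.6}\,\frac{Y_{\bar p}(R/m)}{0.035}\,\frac{1-7^{-1.34}}{1.34}\left(\frac R{E_1}\right)^{0.35}.
\label{numone}
\end{equation}
For arbitrary sources, Eq.~(\ref{simple}) gives, with $s=E_1/E_2$,
\begin{equation}
\frac\zeta\eta\ge\frac{11.4}{5.6}\,\frac{Y_{\bar p}(R/m)\,(R/E_1)^{0.135}\,(1-s^{1.125})}{1.125\,[\,0.035(1-s)+0.027E_1/m\,]} .
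\label{numthree}
\end{equation}

\begin{table}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$ (TeV)&$R$ (GV)&$E_2$ (GeV)&$Y_{\bar p}$&Steady&Arbitrary\\
\hline
0.6&150&66.7&0.0249&1.47&1.31\\
0.8&200&88.9&0.0249&1.63&1.52\\
1.0&250&111&0.0249&1.76&1.61\\
1.4&350&156&0.0249&1.98&1.71\\
2.8&350&110&0.0249&1.98&1.76\\
5.0&350&110&0.0220&1.75&1.57\\
7.0&350&110&0.0202&1.60&1.45\\
\end{tabular}
\end{ruledtabular}
\caption{Lower bounds on $\zeta/\eta$ for annihilation to $W^+W^-$. The steady bound, Eq.~(\ref{numone}), depends on propagation only through $\delta$. The last column, Eq.~(\ref{numthree}), holds for every source distribution and history in the reference slab.}
\label{tab}
\end{table}

For $0.6\le m\le1.4$ TeV we choose $R=m/4$ and $E_2=m/9$. For $1.4<m\le7$ TeV we choose $R=350$ GV and $E_2=110$ GeV. Both choices satisfy $R\ge R_*$ by Eq.~(\ref{rstar}), and the results are listed in Table~\ref{tab}. On the first interval both bounds increase with $m$. On the second, $Y_{\bar p}>0.020$ keeps them above 1.58 and 1.37, respectively. Thus
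\begin{equation}
\zeta\ge1.3\,\eta\qquad(0.6\ {\rm TeV}\le m\le7\ {\rm TeV})
\label{final}
\end{equation}
for every arrangement and motion of the sources.

The source term in the AMS-02 positron fit~\cite{amse} carries more than 80\% of the flux at 50--350 GeV. If it were due to $W^+W^-$ annihilations, Eq.~(\ref{final}) would require them to supply the entire measured antiproton flux at $R$, or more. Conversely, if at least half of those antiprotons are secondary, then $\eta<0.39$. Calculated secondary fluxes are compatible with the whole measured spectrum~\cite{boudaud}.

For the 800 GeV benchmark of Ref.~\cite{hsz}, the same assumption gives $\eta<0.33$. In this case $N_*\le0.272$, and $Y_e>0.031$ across the window gives $\int_{E_1}^{E_2}f\,dE>0.217$. The factor in Eq.~(\ref{gain}) is then below 1.7, so an ordinary stationary clump already comes within that factor of the absolute minimum.

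A weaker limit survives when both the source history and the tensor $a(\vec r)$ are arbitrary. For $m=1$ TeV and $E_2=140$ GeV, we have $R_*<300$ GV and $\hat f/g\le(0.151/0.020)(R/m)^{\delta}$. Integrating the power laws in Eq.~(\ref{two}) gives $1.83\,\zeta_{\max}\ge1.13\,\eta$. The dark matter share of the antiprotons thus exceeds $0.6\,\eta$ somewhere between 50 and 300 GV.

We now estimate the effect of antiproton absorption on Eq.~(\ref{final}). A thin gas disk adds a sink $2h\Gamma\delta(z)n_{\bar p}$ to Eq.~(\ref{tp}). Let $p(\tau,z)$ be the vertical factor of $G(K(R)\tau,\vec r)$. By Duhamel's formula, the sink lowers $p(\tau,z)$ by at most $2h\Gamma\int_0^\tau p(\tau-\tau',0)\,p(\tau',z)\,d\tau'$. Equation~(\ref{prod}) gives $p(\tau',z)/p(\tau,z)\le p(\tau',0)/p(\tau,0)$, and $p(\tau,0)=\Theta/\sqrt{4\pi K\tau}$. The fractional loss is therefore at most $h\Gamma\sqrt{\pi\tau/K}/\Theta(K\tau)$. Only ages $\tau<1/b_0E_1$ enter our proof. For $h=100$ pc, $\Gamma=2\times10^{-15}$ s$^{-1}$ and $R=150$--350 GV, the loss is below 5\%.

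The numerical inputs are less certain than the inequalities. The error of 0.04 on the antiproton index~\cite{lipari} changes $\zeta$ by up to 8\%. The yields depend on the hadronization model and omit electroweak radiation. They give $g/f=0.74$ at $x=0.1$, whereas Ref.~\cite{hektor} quotes about 0.5 for non-leptonic channels. A comparison with the total antiproton flux alone is therefore not decisive. However, rescaling our yields to this lower ratio and applying both of the other corrections still leaves $\zeta>0.6$ for $\eta=0.8$. Our results do not cover charge-dependent drifts or a rigidity dependence of diffusion that varies with position, and the time-dependent bounds require spatially uniform, continuous losses.

In summary, the local positron flux from dark matter sets a floor on its antiproton flux, whatever the distribution of clumps. Among steady sources, a very near clump attains the minimum. For time-dependent sources in a slab, the floor exists precisely at rigidities $R\ge R_*$, and Eq.~(\ref{C}) gives its exact value. For $W^+W^-$ annihilations at 0.6--7 TeV in the reference model, this floor is too high for any population of clumps to supply the positron excess alongside a mostly secondary antiproton flux.

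Further data can extend these limits. The useful rigidities lie between about $0.05\,m$ and $0.3\,m$, so antiproton measurements in the TV range would reach proportionally larger masses. Since the inequalities hold for general $f$ and $g$, they also apply to other final states and to decaying dark matter. They can be used for a candidate subhalo near the Sun~\cite{candidate} without knowing its orbit or internal structure.

\end{document}
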